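\documentclass[preprint,11pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}

\begin{frontmatter}

\title{Boussinesq systems of Nwogu type on a finite interval:\\
Short proofs of well-posedness and optimal error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regularized Nwogu system models long water waves of small amplitude. Mantzavinos and Mitsotakis solved its linearization on a finite interval, proved that the nonlinear problem with reflecting walls is locally well-posed, and obtained optimal error estimates for a modified Galerkin method. We give simpler, self-contained proofs of these results. First, the linear solution formula is derived by reflection and Fourier series. Then, the nonlinear problem is written as a quadratic ordinary differential equation in a Hilbert space, with the momentum $u-du_{xx}$ as a third unknown. Our main observation is that the modified Galerkin method is exactly the orthogonal projection of this equation onto a finite element space. The optimal $L^2$ and $H^1$ error estimates then follow together from one application of Gr\"onwall's inequality. No inverse inequality is used, and the estimates hold on arbitrary grids.
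\end{abstract}

\end{frontmatter}

\section{Introduction}

For long surface waves of small amplitude, the Euler equations are commonly replaced by a Boussinesq approximation, such as a member of the $abcd$ family of Bona, Chen and Saut \cite{BCS}. The members with $a<0$, $b\geq0$, $c=0$ and $d>0$ read
\begin{equation}\label{eq:system}
\begin{aligned}
&\eta_t+u_x+(\eta u)_x+au_{xxx}-b\eta_{xxt}=0\ ,\\
&u_t+\eta_x+uu_x-du_{xxt}=0\ ,
\end{aligned}
\qquad (x,t)\in(-L,L)\times(0,T)\ ,
\end{equation}
where $\eta$ is the elevation of the surface and $u$ is a horizontal velocity. We have removed the usual small parameter $\varepsilon$ by absorbing it into $\eta,u,a,b,d$, so no relation between $a$, $b$ and $d$ is assumed. The case $b=0$ is Nwogu's system \cite{Nwogu}, and the case $b>0$ is the \textit{regularized Nwogu system}. Waves between two vertical walls are described by the conditions
\begin{equation}\label{eq:ibc}
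\eta(\cdot,0)=\eta_0\ ,\quad u(\cdot,0)=u_0\ ,\qquad u(\pm L,t)=u_{xx}(\pm L,t)=0\ .
\end{equation}

Mantzavinos and Mitsotakis \cite{MM} established three results on this problem. First, for $b\geq0$ they used the unified transform of Fokas to express the solution of the linearized system through its initial values and either of the sets of boundary values
\begin{equation}\label{eq:sets}
\{u(\pm L,t),\,u_{xx}(\pm L,t)\}\quad\text{or}\quad\{\eta(\pm L,t),\,u_x(\pm L,t)\}\ .
\end{equation}
Second, for $b>0$ they proved local well-posedness of \eqref{eq:system}--\eqref{eq:ibc} in the weak and classical senses. Third, they introduced a modified Galerkin method, in which $u_{xx}$ is replaced by a discrete Laplacian. They showed that, with piecewise polynomials of degree $r-1$ on a uniform grid of size $h$, its solution $(\tilde\eta,\tilde u)$ satisfies
\begin{equation}\label{eq:main}
\|\tilde\eta-\eta\|+\|\tilde u-u\|\leq Ch^r\ ,\qquad
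\|\tilde\eta-\eta\|_1+\|\tilde u-u\|_1\leq Ch^{r-1}\ .
\end{equation}
The last result, \cite[Proposition 4.1]{MM}, is our principal subject, but we reprove all three.

Schemes of this kind go back to Walkley and Berzins \cite{WB}. The closest earlier analysis is that of Dougalis, Mitsotakis and Saut \cite{DMS} for the Bona-Smith system on quasiuniform triangulations; a conservative variant of their scheme appears in \cite{AM}. The convergence proofs in \cite{DMS} and \cite{MM} follow the same plan. They treat the discrete Laplacian as a separate difficulty and control it by several stability estimates, a commutation identity, inverse inequalities, and the $H^1$-stability of the $L^2$-projection \cite{CT}. A maximum-norm argument then extends the discrete solution up to time $T$.

All of these steps can be avoided. If $m=u-du_{xx}$ is taken as a third unknown, the problem becomes an ordinary differential equation $Y_t=F(Y)$ for $Y=(\eta,u,m)$ in the Hilbert space $H^1\times H^1_0\times L^2$, with $F$ a continuous quadratic map. The modified method, \textit{including its initial values}, turns out to be
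$$
\tilde Y_t=\Pi_hF(\tilde Y)\ ,\qquad \tilde Y(0)=\Pi_hY(0)\ ,
$$
where $\Pi_h$ is an \textit{orthogonal} projection. In other words, it is a standard Galerkin method, and the discrete Laplacian requires no estimate at all. We obtain \eqref{eq:main} on arbitrary grids, as well as convergence for every weak solution.

The individual tools are well known. The reduction of regularized long-wave models to ordinary differential equations in function spaces goes back to \cite{BBM}, and is used for Boussinesq systems in \cite{BC,ADM,DMS,MM,AM}. Standard Galerkin methods for equations of this type are analyzed in \cite{Ewing,ADT}. The variable $m$ is familiar from the Camassa-Holm equation, where it has also been used for Galerkin discretization \cite{ADMCH}. Lemma \ref{lem:dual} is the Aubin-Nitsche argument \cite{Ciarlet}. For the relation of the unified transform to series expansions and to the method of images, see \cite{FP,FbA}. What we have not found in earlier work is the identification in Lemma \ref{lem:proj} and the proof of \eqref{eq:main} based on it.

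\vskip 2mm
\noindent
\textbf{Structure.} Section \ref{sec:linear}, which is independent of the rest, treats the linear problem. Section \ref{sec:wp} introduces the equation $Y_t=F(Y)$ and deduces well-posedness. Section \ref{sec:galerkin} contains the error analysis, and Section \ref{sec:concl} concludes. The Appendix proves the standard approximation property of splines that we use. Numbered statements of \cite{MM} refer to its arXiv version.

\vskip 2mm
\noindent
\textbf{Notation.} All function spaces are taken over $[-L,L]$. The inner product and norm of $L^2$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and the norm of $H^s$ is $\|\cdot\|_s$. We set
$$
A_q(v,w)=(v,w)+q(v_x,w_x)\quad(q>0)\ ,\qquad
\|f\|_{-1}=\sup_{0\neq\phi\in H^1_0}\frac{(f,\phi)}{\|\phi_x\|}\ .
$$
Thus $\|f\|_{-1}\lesssim\|f\|$ for $f\in L^2$, and $\|f_x\|_{-1}\leq\|f\|$ for $f\in H^1$. Constants implied by $\lesssim$ never depend on the grid.

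\section{Series solution of the linear problem}\label{sec:linear}

With $\alpha=-a>0$, $\beta=b\geq0$ and $\delta=d>0$, the linearization of \eqref{eq:system} is
\begin{equation}\label{eq:lin}
\eta_t+u_x-\alpha u_{xxx}-\beta\eta_{xxt}=0\ ,\qquad u_t+\eta_x-\delta u_{xxt}=0\ .
\end{equation}
As in \cite[Section 2]{MM}, we consider a solution $\bv=(\eta,u)^T$ that is smooth on $[-L,L]\times[0,T]$, with initial value $\bv_0$ and possibly nonzero boundary values.

Let $\widehat\bv(k,t)=\int_{-L}^Le^{-ikx}\bv(x,t)\,dx$. The second equation gives $\eta_{xt}=(\delta u_{xx}-u)_{tt}$. Integration by parts in \eqref{eq:lin} therefore yields, for real $k$,
\begin{equation}\label{eq:global}
\widehat\bv_t+M\widehat\bv=\Big[e^{-ikx}(\bb^++\bb^-)\Big]_{x=-L}^{x=L}\ ,\qquad
M(k)=ik\begin{pmatrix}0&\frac{1+\alpha k^2}{1+\beta k^2}\\ \frac1{1+\delta k^2}&0\end{pmatrix},
\end{equation}
where the vectors $\bb^\pm=\bb^\pm(k,x,t)$ are
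\begin{align*}
\bb^+&=\left(\frac{-(1+\alpha k^2)u+\alpha u_{xx}+\beta(\delta u_{xx}-u)_{tt}}{1+\beta k^2},\ \frac{i\delta k\,u_t}{1+\delta k^2}\right)^T,\\
\bb^-&=\left(\frac{ik(\alpha u_x+\beta\eta_t)}{1+\beta k^2},\ \frac{\delta u_{xt}-\eta}{1+\delta k^2}\right)^T.
\end{align*}
At $x=\pm L$, the first set in \eqref{eq:sets} determines $\bb^+$ and the second determines $\bb^-$. For a sign $\sigma=\pm$ and $J=\operatorname{diag}(1,-1)$, define
\begin{align*}
\bV^\sigma(k,t)&=e^{-M(k)t}\left[\widehat\bv_0(k)+\sigma e^{-2ikL}J\widehat\bv_0(-k)\right]\\
&\quad+2\int_0^te^{-M(k)(t-\tau)}\left[e^{-ikL}\bb^\sigma(k,L,\tau)-e^{-3ikL}\bb^\sigma(k,-L,\tau)\right]d\tau\ .
\end{align*}
This function is analytic in $k$ away from the zeros of $(1+\beta k^2)(1+\delta k^2)$. Let $k_n=n\pi/(2L)$, and fix a radius $\varrho\leq\pi/(6L)$ such that the closed discs $|k-k_n|\leq\varrho$ avoid those zeros. Let $\mathcal L_N^+$ and $\mathcal L_N^-$ be the real segment $|k|\leq k_N+\pi/(4L)$, oriented from left to right and indented above and below each $k_n$, respectively, by semicircles of radius $\varrho$.

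\begin{proposition}[Solution formula]\label{prop:linear}
For either sign $\sigma$, and for $|x|<L$ and $0\leq t\leq T$,
\begin{equation}\label{eq:formula}
\begin{aligned}
\bv(x,t)&=\lim_{N\to\infty}\frac1{4L}\sum_{|n|\leq N}e^{ik_nx}\,\bV^\sigma(k_n,t)\\
&=\lim_{N\to\infty}\frac1{2\pi}\bigg(\int_{\mathcal L_N^-}-\int_{\mathcal L_N^+}\bigg)\frac{e^{ikx}\,\bV^\sigma(k,t)}{1-e^{-4ikL}}\,dk\ .
\end{aligned}
\end{equation}
In particular, $\bv$ is determined by $\bv_0$ and either set of boundary values in \eqref{eq:sets}.
\end{proposition}

\begin{proof}
Extend $\bv$ to $L<x<3L$ by $\bv(x,t)=\sigma J\bv(2L-x,t)$. The transform of the extension over $(-L,3L)$ is
$$
\bW(k,t)=\widehat\bv(k,t)+\sigma e^{-2ikL}J\widehat\bv(-k,t)\ .
$$
By inspection, $JM(-k)=M(k)J$ and $J\bb^\pm(-k)=\pm\bb^\pm(k)$. Moreover, $e^{-2ik_nL}e^{ik_nx}=e^{-ik_nx}$ at $x=\pm L$. Combining \eqref{eq:global} at $k_n$ and at $-k_n$ thus gives
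$$
\bW_t+M\bW=2\Big[e^{-ikx}\bb^\sigma\Big]_{x=-L}^{x=L}\qquad\text{at }k=k_n\ .
$$
Since $e^{ik_nL}=e^{-3ik_nL}$, integration in time shows that $\bW(k_n,t)=\bV^\sigma(k_n,t)$. The first line of \eqref{eq:formula} is therefore the Fourier series of the piecewise smooth extension, which converges to $\bv$ for $|x|<L$. The second line follows from the residue theorem, because $1-e^{-4ikL}$ has simple zeros at the points $k_n$, with derivative $4iL$.
\end{proof}

\begin{remark}[The formulas of Mantzavinos and Mitsotakis]
To recover the formulas of \cite[Subsection 2.3]{MM}, take $\sigma=+$ in the second line of \eqref{eq:formula} and substitute
$$
e^{-Mt}=(\cos\omega t)\,I-\frac{\sin\omega t}{\omega}\,M\ ,\qquad
\omega^2=\frac{k^2(1+\alpha k^2)}{(1+\beta k^2)(1+\delta k^2)}\ .
$$
In the term containing $\widehat\bv_0(k)$ on $\mathcal L_N^-$, write $\frac{1}{1-e^{-4ikL}}=1+\frac{e^{-4ikL}}{1-e^{-4ikL}}$ and move the first part to the real axis. In the initial terms on $\mathcal L_N^+$, and in the terms coming from $x=-L$, write $\frac{1}{1-e^{-4ikL}}=-\frac{e^{4ikL}}{1-e^{4ikL}}$. This gives the seven integrals displayed there for each of $\eta$ and $u$, with a common truncation at infinity. The only difference is a factor $\frac12$ in front of $B^-_{g_0}$ in the fifth integral for $u$, which is a misprint in \cite{MM}.
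\end{remark}

\section{Well-posedness of the regularized system}\label{sec:wp}

From now on $b,d>0$, while $a$ may be any real number. For $f\in L^2$, the Riesz representation theorem defines $L_Nf\in H^1$ and $L_Df\in H^1_0$ by
\begin{equation}\label{eq:LND}
A_b(L_Nf,\chi)=(f,\chi_x)\quad\forall\chi\in H^1\ ,\qquad
A_d(L_Df,\phi)=(f,\phi_x)\quad\forall\phi\in H^1_0\ .
\end{equation}
Taking the respective Green's functions as test functions shows that these are the integral operators of \cite{ADM,MM}. We only use the definition \eqref{eq:LND}.

\begin{lemma}\label{lem:L}
Let $f\in L^2$, and let $(w,q)$ be either $(L_Nf,b)$ or $(L_Df,d)$. Put $g=qw_x-f$.
\begin{enumerate}[(i)]
\item We have $\|w\|_1\lesssim\|f\|$ and $g_x=w$. In the case of $L_N$, also $g(\pm L)=0$.
\item For $j\geq0$, both operators are bounded from $H^j$ to $H^{j+1}$ and from $C^j$ to $C^{j+1}$.
\item We have $\|L_Nf\|\leq b^{-1}\|f\|_{-1}$.
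\end{enumerate}
\end{lemma}

\begin{proof}
Testing \eqref{eq:LND} with $w$ gives the bound in (i). The rest of (i) holds because \eqref{eq:LND} says that $(w,\chi)+(g,\chi_x)=0$ for all admissible test functions $\chi$. Part (ii) follows by induction on $j$ from $qw_x=f+g$ and $g_x=w$, starting from $\|w\|_1+\|g\|_1\lesssim\|f\|$ and $H^1\subset C^0$. For (iii), we have $g\in H^1_0$, and hence
$$
b\|w\|^2=b(w,g_x)=-(f+g,g)\leq\|f\|_{-1}\|g_x\|=\|f\|_{-1}\|w\|\ .\qedhere
$$
\end{proof}

A \textit{weak solution} of \eqref{eq:system}--\eqref{eq:ibc} is a continuous curve $(\eta,u)$ in $H^1\times(H^2\cap H^1_0)$, starting at $(\eta_0,u_0)$, that satisfies the time-integrated form of
\begin{equation}\label{eq:weak}
\eta_t=L_N(u+\eta u+au_{xx})\ ,\qquad u_t=L_D(\eta+\tfrac12u^2)\ .
\end{equation}
This is the notion used in \cite{MM}, where the first equation is rewritten by the identity $bL_Nu_{xx}=u_x+L_Nu$, an immediate consequence of \eqref{eq:LND}.

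Let $X=H^1\times H^1_0\times L^2$ be the Hilbert space of triples $Y=(\eta,u,m)$, whose three factors carry the inner products $A_b$, $A_d$ and $(\cdot,\cdot)$. Besides $\|\cdot\|_X$, we use the weaker norm
$$
|Y|=\|\eta\|+\|u\|+\|m\|_{-1}\ .
$$
Define $F:X\to X$ by
\begin{equation}\label{eq:F}
F(Y)=(L_NP,\ L_DQ,\ -Q_x)\ ,\qquad P=u+\eta u+\tfrac ad(u-m)\ ,\qquad Q=\eta+\tfrac12u^2\ .
\end{equation}

\begin{lemma}\label{lem:lip}
For $Y_1,Y_2\in X$ and $K=1+\|Y_1\|_X+\|Y_2\|_X$,
$$
\|F(Y_1)-F(Y_2)\|_X\lesssim K\|Y_1-Y_2\|_X\ ,\qquad |F(Y_1)-F(Y_2)|\lesssim K|Y_1-Y_2|\ .
$$
\end{lemma}

\begin{proof}
Let $\Delta$ denote the difference of the values at $Y_1$ and $Y_2$. Then $\Delta(\eta u)=\eta_1\Delta u+u_2\Delta\eta$ and $\Delta(u^2)=(u_1+u_2)\Delta u$. Since $H^1$ is an algebra embedded in $L^\infty$, parts (i) and (iii) of Lemma \ref{lem:L} give
$$
\|\Delta F\|_X\lesssim\|\Delta P\|+\|\Delta Q\|_1\lesssim K\|\Delta Y\|_X\ ,\qquad
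|\Delta F|\lesssim\|\Delta P\|_{-1}+\|\Delta Q\|\lesssim K|\Delta Y|\ .\qedhere
$$
\end{proof}

We recall the Cauchy-Lipschitz theorem for a continuous polynomial vector field on a Banach space. Each initial value generates a unique maximal solution. This solution is $C^\infty$ in time, and it is unbounded if its lifespan is finite. On each compact subinterval of the lifespan, the solutions with nearby initial values exist and depend on them in a Lipschitz manner.

\begin{proposition}[Weak solutions]\label{prop:weak}
For every $(\eta_0,u_0)\in H^1\times(H^2\cap H^1_0)$ there is a unique maximal weak solution, defined on an interval $[0,T^*)$ with $0<T^*\leq\infty$. It is $C^\infty$ in time with values in $H^1\times H^2$. For each $T<T^*$, the data-to-solution map into $C([0,T];H^1\times H^2)$ is defined and Lipschitz near $(\eta_0,u_0)$. The triple $Y=(\eta,u,u-du_{xx})$ satisfies
\begin{equation}\label{eq:ode}
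Y_t=F(Y)\ .
\end{equation}
\end{proposition}

\begin{proof}
Consider the closed subspace
$$
X_c=\{Y\in X:\ A_d(u,\phi)=(m,\phi)\ \ \forall\phi\in H^1_0\}\ .
$$
It consists of the triples with $u\in H^2$ and $m=u-du_{xx}$, and on it $\|Y\|_X$ is equivalent to $\|\eta\|_1+\|u\|_2$. The map $F$ takes values in $X_c$, because $A_d(L_DQ,\phi)=(-Q_x,\phi)$. On $X_c$ we have $P=u+\eta u+au_{xx}$, so weak solutions correspond exactly to solutions of \eqref{eq:ode} in $X_c$. Now apply Lemma \ref{lem:lip} and the Cauchy-Lipschitz theorem.
\end{proof}

Additional regularity persists for as long as the weak solution exists.

\begin{proposition}[Smooth solutions]\label{prop:smooth}
Let $B^k=C^k$ with $k\geq1$, or $B^k=H^k$ with $k\geq2$. Suppose that $(\eta_0,u_0)\in B^k\times B^{k+1}$ satisfies
\begin{equation}\label{eq:compat}
\eta_x=u=u_{xx}=0\quad\text{at }x=\pm L\ .
\end{equation}
Then the weak solution belongs to $C^\infty([0,T^*);B^k\times B^{k+1})$ and satisfies \eqref{eq:compat} at all times. It depends continuously on such data in the norm of $B^k\times B^{k+1}$. If $B^k=C^k$ with $k\geq2$, it is the unique classical solution of \eqref{eq:system}--\eqref{eq:ibc}, that is, the unique pointwise solution that is $C^1$ in time with values in $C^2\times C^3$.
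\end{proposition}

\begin{proof}
Let $X^k$ be the Banach space of those $Y\in X_c$ for which $(\eta,u)\in B^k\times B^{k+1}$ and \eqref{eq:compat} holds, with the norm of $B^k\times B^{k+1}$. For $Y\in X^k$, Lemma \ref{lem:L} gives, at $x=\pm L$,
$$
b(L_NP)_x=P=0\ ,\qquad L_DQ=0\ ,\qquad d(L_DQ)_{xx}=L_DQ+\eta_x+uu_x=0\ .
$$
Since $B^k$ is an algebra, Lemma \ref{lem:L}(ii) shows that $F$ is a continuous polynomial map of $X^k$ into itself, with
\begin{equation}\label{eq:tame}
\|F(Y)\|_{X^k}\lesssim\|P\|_{B^{k-1}}+\|Q\|_{B^k}\lesssim(1+\|u\|_{B^k})\|Y\|_{X^k}\ .
\end{equation}
The Cauchy-Lipschitz theorem applies in $X^k$, and by uniqueness the resulting solution is the weak one. Now $\|u\|_{B^k}$ is bounded on compact subsets of $[0,T^*)$. For the smallest $k$ this follows from Proposition \ref{prop:weak} and $H^2\subset C^1$, and for larger $k$ it follows by induction. By \eqref{eq:tame} and Gr\"onwall's inequality, $\|Y\|_{X^k}$ cannot blow up before $T^*$.

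If $B^k=C^k$ with $k\geq2$, the identities $g_x=w$ of Lemma \ref{lem:L}, applied to \eqref{eq:weak}, are precisely the equations \eqref{eq:system}. Conversely, for a classical solution the second equation forces $\eta_x(\pm L,t)=0$. Hence $\eta_{xt}=P=0$ at $\pm L$, and integration by parts gives \eqref{eq:weak}.
\end{proof}

Propositions \ref{prop:weak} and \ref{prop:smooth} contain \cite[Propositions 3.1--3.4]{MM}.

\section{The modified Galerkin method as an orthogonal projection}\label{sec:galerkin}

Let $-L=x_0<x_1<\dots<x_N=L$ be an \textit{arbitrary} grid, and put $h=\max_i(x_{i+1}-x_i)$. Fix integers $r\geq2$ and $0\leq\mu\leq r-2$. Let $S_h$ consist of the $C^\mu$ functions that are polynomials of degree less than $r$ on each cell, and let $S_h^0=S_h\cap H^1_0$. We need only the following property of these spaces, which is proved in the Appendix.

\begin{lemma}\label{lem:approx}
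For $1\leq k\leq r$ and $v\in H^k$, there is $\chi\in S_h$ with $\chi(\pm L)=v(\pm L)$ and
$$
\|v-\chi\|\leq h^k\|v^{(k)}\|\ ,\qquad\|(v-\chi)_x\|\leq h^{k-1}\|v^{(k)}\|\ .
$$
\end{lemma}

\subsection{Semidiscretization}

For $v\in H^1_0$, the discrete Laplacian $\partial_h^2v\in S_h^0$ is defined by $(\partial_h^2v,\phi)=-(v_x,\phi_x)$ for all $\phi\in S_h^0$. The method of \cite{MM} determines $\tilde\eta(t)\in S_h$ and $\tilde u(t)\in S_h^0$ from
\begin{equation}\label{eq:scheme}
\begin{aligned}
&A_b(\tilde\eta_t,\chi)+\big([\tilde u+\tilde\eta\tilde u+a\partial_h^2\tilde u]_x,\chi\big)=0\ ,
&\quad&A_b(\tilde\eta(0),\chi)=A_b(\eta_0,\chi)\ ,\\
&A_d(\tilde u_t,\phi)+(\tilde\eta_x+\tilde u\tilde u_x,\phi)=0\ ,
&&A_d(\tilde u(0),\phi)=A_d(u_0,\phi)\ ,
\end{aligned}
\end{equation}
for all $\chi\in S_h$ and $\phi\in S_h^0$. This is a finite system of ordinary differential equations with polynomial right-hand side. It has a unique solution, which can be continued for as long as it remains bounded.

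Let $\Pi_h$ be the orthogonal projection of $X$ onto $X_h=S_h\times S_h^0\times S_h^0$, and let $Y$ be as in Proposition \ref{prop:weak}.

\begin{lemma}\label{lem:proj}
Put $\tilde m=\tilde u-d\partial_h^2\tilde u$. Then $\tilde Y=(\tilde\eta,\tilde u,\tilde m)\in X_h$ satisfies
\begin{equation}\label{eq:projected}
\tilde Y_t=\Pi_hF(\tilde Y)\ ,\qquad\tilde Y(0)=\Pi_hY(0)\ .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in S_h$ and $\phi\in S_h^0$. By the definition of $\partial_h^2$, we have $(\tilde m,\phi)=A_d(\tilde u,\phi)$. In particular, $(\tilde m(0),\phi)=A_d(u_0,\phi)=(m(0),\phi)$. Together with the initial conditions in \eqref{eq:scheme}, this says that $\tilde Y(0)=\Pi_hY(0)$.

Let $\tilde P$ and $\tilde Q$ be the values of $P$ and $Q$ at $\tilde Y$. Then $\tilde P=\tilde u+\tilde\eta\tilde u+a\partial_h^2\tilde u\in H^1_0$, and integration by parts in \eqref{eq:scheme} gives
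\begin{align*}
A_b(\tilde\eta_t,\chi)&=(\tilde P,\chi_x)=A_b(L_N\tilde P,\chi)\ ,\\
A_d(\tilde u_t,\phi)&=(\tilde Q,\phi_x)=A_d(L_D\tilde Q,\phi)\ ,\\
(\tilde m_t,\phi)&=A_d(\tilde u_t,\phi)=(-\tilde Q_x,\phi)\ .
\end{align*}
Thus $\tilde Y_t-F(\tilde Y)$ is orthogonal to $X_h$.
\end{proof}

\subsection{Error estimates}

The usual duality argument gains one power of $h$ in the weaker norm.

\begin{lemma}\label{lem:dual}
If $Z\in X$ is orthogonal to $X_h$, then $|Z|\lesssim h\|Z\|_X$.
\end{lemma}

\begin{proof}
Write $Z=(z_1,z_2,z_3)$. Let $\psi\in H^1$ satisfy $A_b(\psi,v)=(z_1,v)$ for all $v\in H^1$. Then $\|\psi\|_1\lesssim\|z_1\|$ and $b\psi_{xx}=\psi-z_1$, so $\|\psi\|_2\lesssim\|z_1\|$. If $\chi$ approximates $\psi$ as in Lemma \ref{lem:approx} with $k=2$, then
$$
\|z_1\|^2=A_b(z_1,\psi-\chi)\lesssim h\|z_1\|_1\|z_1\|\ .
$$
The same argument with $A_d$ on $H^1_0$ gives $\|z_2\|\lesssim h\|z_2\|_1$. Finally, if $\chi\in S_h^0$ approximates $\phi\in H^1_0$ as in Lemma \ref{lem:approx} with $k=1$, then $(z_3,\phi)=(z_3,\phi-\chi)\leq h\|z_3\|\|\phi_x\|$.
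\end{proof}

We can now prove the main result.

\begin{proposition}[Convergence]\label{prop:main}
Let $(\eta_0,u_0)\in H^1\times(H^2\cap H^1_0)$ and $0<T<T^*$, and put
$$
\gamma_h=\max_{0\leq t\leq T}\|Y(t)-\Pi_hY(t)\|_X\ .
$$
Then $\gamma_h\to0$ as $h\to0$. There are $h_0,C>0$, independent of the grid, such that for $h\leq h_0$ the solution of \eqref{eq:scheme} exists on $[0,T]$ and satisfies there
\begin{equation}\label{eq:quasi}
\begin{aligned}
\|\tilde\eta-\eta\|+\|\tilde u-u\|&\leq Ch\gamma_h\ ,\\
\|\tilde\eta-\eta\|_1+\|\tilde u-u\|_1+\|\partial_h^2\tilde u-u_{xx}\|&\leq C\gamma_h\ .
\end{aligned}
\end{equation}
If moreover $(\eta_0,u_0)\in H^r\times H^{r+1}$ satisfies \eqref{eq:compat}, then $\gamma_h\leq Ch^{r-1}$, and so the optimal estimates \eqref{eq:main} hold on $[0,T]$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:approx}, $\Pi_h\to I$ on the dense subspace $H^2\times(H^2\cap H^1_0)\times H^1_0$ of $X$. Since $\Pi_h$ has norm at most one, the convergence is uniform on the compact set $Y([0,T])$, and $\gamma_h\to0$. Under the additional hypothesis, Proposition \ref{prop:smooth} shows that $Y$ is bounded in $H^r\times H^r\times H^{r-1}$ on $[0,T]$, with $u=m=0$ at $\pm L$. Lemma \ref{lem:approx} then gives $\gamma_h\leq Ch^{r-1}$.

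To prove \eqref{eq:quasi}, we use the norm $\|Z\|_h=|Z|+h\|Z\|_X$. Lemma \ref{lem:dual} gives
\begin{equation}\label{eq:stab}
\|Z-\Pi_hZ\|_h\lesssim h\|Z-\Pi_hZ\|_X\leq h\|Z\|_X\ ,\qquad\text{and hence}\qquad\|\Pi_hZ\|_h\lesssim\|Z\|_h\ .
\end{equation}
By \eqref{eq:ode} and \eqref{eq:projected}, the error $E=\tilde Y-Y$ satisfies
$$
E(t)=\Pi_hY(t)-Y(t)+\int_0^t\Pi_h\big[F(\tilde Y)-F(Y)\big]\,d\tau\ .
$$
On any interval $[0,t_1]\subset[0,T]$ on which $\tilde Y$ exists and $\|E\|_X\leq1$, Lemma \ref{lem:lip} and \eqref{eq:stab} imply
$$
\|E(t)\|_h\leq C_1h\gamma_h+C_1\int_0^t\|E(\tau)\|_h\,d\tau\ ,
$$
where $C_1$ depends only on $a,b,d,L$ and $\max_{[0,T]}\|Y\|_X$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:gronwall}
|E(t)|+h\|E(t)\|_X\leq C_1e^{C_1T}h\gamma_h\ ,\qquad0\leq t\leq t_1\ .
\end{equation}
Choose $h_0$ so that $\gamma_h$ and $C_1e^{C_1T}\gamma_h$ are at most $\frac12$ for $h\leq h_0$. Then $\|E(0)\|_X\leq\frac12$, and \eqref{eq:gronwall} improves the bound $\|E\|_X\leq1$ to $\|E\|_X\leq\frac12$. By continuity, $\tilde Y$ exists and satisfies \eqref{eq:gronwall} on all of $[0,T]$. This proves \eqref{eq:quasi}, since $d(\partial_h^2\tilde u-u_{xx})=(\tilde u-u)-(\tilde m-m)$.
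\end{proof}

\begin{remark}[Comparison of hypotheses]
Proposition \ref{prop:main} covers all the spaces $S_h$ allowed in \cite[Proposition 4.1]{MM}. The proof given there also requires $h$ to be small and the exact solution to be regular on the closed interval $[0,T]$. It assumes a uniform grid, and it approximates $u_{xx}$ to order $h^r$ in $L^2$, which calls for $u\in H^{r+2}$. Here $u\in H^{r+1}$ is enough.
\end{remark}

\begin{remark}
The argument also bypasses two auxiliary statements of \cite{MM} that need modification as written. The first is the $L^2$-stability of the elliptic projection in \cite[Lemma 4.2]{MM}. For linear elements, $A_d(v,\phi)$ involves nodal values of $v$, which $\|v\|$ does not control. The valid substitute is \eqref{eq:stab}. The second is \cite[Lemma 4.6]{MM}, where the negative norm is dual to $H^1$ rather than $H^1_0$. Testing with the constant $1$ and letting $h\to0$ would give the false bound $|v_x(L)-v_x(-L)|\lesssim\|v_x\|$ on $H^2\cap H^1_0$.
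\end{remark}

\section{Conclusions}\label{sec:concl}

With the momentum as a third unknown, one ordinary differential equation governs both the regularized Nwogu system and its modified Galerkin approximation. Well-posedness is the Cauchy-Lipschitz theorem for this equation, and the optimal error estimates are Gr\"onwall's inequality for its orthogonal projection. For the linear problem, the two admissible sets of boundary data correspond to the two ways of reflecting a solution across a wall. As in \cite{MM}, the nonlinear results require $b>0$. We have not revisited the numerical experiments of that paper, or its remarks on Robin conditions, conservation laws, the dependence of the lifespan on $\varepsilon$, and the Euler equations.

\appendix

\section{Spline approximation on arbitrary grids}

Lemma \ref{lem:approx} is standard. The following induction is a version of the argument of Sande, Manni and Speleers \cite{SMS}, who obtain sharper constants.

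\begin{proof}[Proof of Lemma \ref{lem:approx}]
Let $\mathcal S_1$ be the space of step functions on the grid, and let $\mathcal S_{j+1}$ consist of all antiderivatives of elements of $\mathcal S_j$. Then $\mathcal S_j$ contains the constants, and $\mathcal S_r\subset S_h$. Let $\pi_j$ be the $L^2$-projection onto $\mathcal S_j$. We claim that
\begin{equation}\label{eq:jackson}
\|v-\pi_jv\|\leq h^k\|v^{(k)}\|\qquad\text{for }v\in H^k,\quad0\leq k\leq j\ .
\end{equation}
The case $k=0$ is trivial, and the case $j=k=1$ is Poincar\'e's inequality on each cell.

Assume \eqref{eq:jackson} for some $j\geq1$, and let $v\in H^k$ with $1\leq k\leq j+1$. Set
$$
\chi(x)=v(-L)+\int_{-L}^x\pi_jv_x\,dy\ \in\mathcal S_{j+1}\ ,\qquad e=v-\chi\ .
$$
Then $e_x=v_x-\pi_jv_x$ is orthogonal to $\mathcal S_j$, and in particular to the constants, so $e(\pm L)=0$. By \eqref{eq:jackson}, $\|e_x\|\leq h^{k-1}\|v^{(k)}\|$. If $W$ is an antiderivative of $e$, then
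$$
\|e\|^2=-(e_x,W)=-(e_x,W-\pi_jW)\leq h\|e_x\|\|e\|\ .
$$
Hence $\|e\|\leq h^k\|v^{(k)}\|$, which proves \eqref{eq:jackson} for $j+1$. For $j=r-1$, the function $\chi$ has all the properties stated in the lemma.
\end{proof}

\end{document}
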